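\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsthm,amsmath,amsfonts}

\newtheorem{satz}{Theorem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\III}{\mathcal{I}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FZ}{\mathfrak{Z}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\uAut}{\underline{Aut}}
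\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\uIsom}{\underline{Isom}}

\begin{document}

\title{Truncated Barsotti-Tate Groups\\ and Abelian Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every finite locally free commutative group scheme over a quasi-compact
separated base embeds into an abelian scheme after a proper surjective base
change. Up to such a base change, a truncated Barsotti-Tate group of level $n$
is a direct summand of the $p^n$-torsion of an abelian scheme if and only if
it can be prolonged to level $2n$. This condition can fail over the
projective line.
\end{abstract}

\section*{Introduction}

This paper determines which families of truncated Barsotti-Tate groups come
from abelian schemes, when direct summands and proper covers of the base are
allowed.

Let $p$ be a prime. A \emph{finite group scheme} over a scheme $S$ will always
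be commutative and finite locally free, and an \emph{embedding} is a
homomorphism which is a closed immersion. A \emph{proper cover} is a proper
surjective morphism $S'\to S$. If $G$ is a truncated Barsotti-Tate group of
level $n$, a \emph{prolongation of level $m\ge n$} of $G$ is a truncated
Barsotti-Tate group $\tilde G$ of level $m$ together with an isomorphism
$\tilde G[p^n]\cong G$.

The description of these groups by linear algebra, for which Lau and Zink used
truncated displays \cite{Lau,LZ}, is now available over all $p$-adic bases
\cite{GM,MM}; see also \cite{HL}. Their relation with abelian schemes rests on
two local results. By Grothendieck, prolongations of any level exist locally
for the \'etale topology \cite[Th\'eor\`eme 4.4]{Illusie}. By Raynaud, a finite
group scheme embeds into an abelian scheme locally for the Zariski topology
\cite[Th\'eor\`eme 3.1.1]{BBM}. We study both questions globally, so that no
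point of the base may be removed and the abelian scheme may not degenerate
anywhere. It turns out that Raynaud's theorem has a global form, while
Grothendieck's theorem does not.

\subsubsection*{A global embedding theorem}

\begin{satz}\label{Th1}
Let $G$ be a finite group scheme over a quasi-compact separated scheme $S$.
There are a proper cover $S'\to S$, an abelian scheme $A$ over $S'$, and an
embedding $G_{S'}\to A$.
\end{satz}

This is proved in section \ref{Se:proof}. There is no condition on the
characteristic or on the dimension of $S$. If $S$ is integral and noetherian,
one can take for $S'$ an alteration, by passing to the closure of a closed
point of the generic fibre.

The abelian schemes given by Raynaud's theorem cannot be glued, and in general
they degenerate outside the open set on which they are defined. We first
replace them by abelian varieties which have good reduction everywhere and which
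contain $G$ at \emph{two} prescribed valuations (Proposition \ref{Pr:two}).
Then we show that control at two points is enough to write $G$ as a subquotient
of a product of these (Proposition \ref{Pr:patch}).

\subsubsection*{Truncated Barsotti-Tate groups of geometric origin}

We call a truncated Barsotti-Tate group of level $n$ over $S$ \emph{geometric}
if it is a direct summand of $A[p^n]$ for an abelian scheme $A$ over $S$.

\begin{satz}\label{Th2}
For a truncated Barsotti-Tate group $G$ of level $n$ over a quasi-compact
separated scheme $S$ the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ becomes geometric over some proper cover of $S$.
\item[(b)] $G$ has a prolongation of level $2n$ over some proper cover of $S$.
\end{enumerate}
If $S$ is local, the same equivalence holds without any base change.
\end{satz}

In particular, every truncation of a $p$-divisible group over $S$ becomes
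geometric over a proper cover. Moreover, if one may add a direct summand and
pass to a proper cover, there is no obstruction to prolongation beyond level
$2n$. The obstruction at level $2n$ does occur:

\begin{satz}\label{Th3}
For every $p$ there is a truncated Barsotti-Tate group of level $1$ and height
$9$ over $\PP^1_{\FF_p}$ which has no prolongation of level $2$ over any proper
cover. Hence it does not become geometric over any proper cover.
\end{satz}

Theorems \ref{Th2} and \ref{Th3} are proved in sections \ref{Se:geom} and
\ref{Se:example}. The example is given by an explicit truncated display.

A finite group scheme is \emph{bi-infinitesimal} if it and its Cartier dual
have connected fibres. For such groups in characteristic $p$ no base change is
needed, and supersingular abelian schemes suffice.

\begin{satz}\label{Th4}
Let $S$ be an $\FF_p$-scheme with an ample invertible sheaf. Every
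bi-infinitesimal finite group scheme over $S$ embeds into an abelian scheme
$B_S/K$, where $B$ is a supersingular abelian variety over $\FF_p$ and
$K\subset B_S$ is a finite group scheme. A bi-infinitesimal truncated
Barsotti-Tate group of level $n$ over $S$ has a prolongation of level $2n$ if
and only if it is a direct summand of $(B_S/K)[p^n]$ for some such $B$ and $K$.
\end{satz}

See Proposition \ref{Pr:ss} and section \ref{Se:geom}.

\subsubsection*{Additional results and remarks}

1) Condition (b) of Theorem \ref{Th2} always holds over the ring of integers of
a number field, and it holds for generically ordinary groups over a smooth
curve, complete or not; see Corollary \ref{Co:Dedekind}.

\medskip
2) The base change in Theorem \ref{Th1} cannot be omitted, because there is no
non-zero abelian scheme over $\ZZ$ \cite{Fontaine}. It is also needed in
characteristic $p$, and $S$ must be separated; see Remark \ref{Rk:sharp}.

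\medskip
3) The closest earlier results are Raynaud's theorem, its local analogue for
$F$-gauges \cite{MM}, and Bhatt's theorem that cohomology with coefficients in
a finite group scheme or an abelian scheme is killed by proper covers
\cite{Bhatt}. The idea of producing abelian schemes from integral points on
moduli spaces goes back to Rumely and Moret-Bailly \cite{Rumely,MB}, who work
over affine bases of dimension one. Proposition \ref{Pr:patch} is modelled on
the lattice form of the Stone-Weierstrass theorem. Proposition \ref{Pr:summand}
is analogous to the criterion for weak liftings of modules in \cite{ADS}. The
proof of Theorem \ref{Th4} starts from B\'egueri's resolution \cite{Begueri}.

\medskip
4) Two questions are not settled here. We do not know whether the cover in
Theorem \ref{Th1} can be chosen finite when $\dim S\ge2$. And our abelian
schemes depend on the level, with no bound on their dimension, so we do not
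decide which $p$-divisible groups come from abelian schemes. In particular the
conjecture of Krishnamoorthy and P\'al \cite{KP} on rank two local systems is
not proved here.

\medskip

The appendix recalls the proof of Raynaud's theorem, which we need over a
semilocal ring.

\tableofcontents

\section{Prescribing torsion at two valuations}

The goal of this section is the following result.

\begin{prop}\label{Pr:two}
Let $V_1$ and $V_2$ be valuation rings with the same algebraically closed field
of fractions $L$. Let $G$ be a finite group scheme over $R=V_1\cap V_2$ which is
annihilated by $p^n$. Then there are a projective $\ZZ$-scheme $Y$, a projective
abelian scheme $\BBB$ over $Y$, a point $y\in Y(L)$, and an embedding
$G_L\to y^*\BBB$ which extends to an embedding over $V_1$ and over $V_2$.
\end{prop}

Here $y$ extends to a point of $Y(V_i)$ because $Y$ is proper. For the same
reason $y^*\BBB$ has good reduction at every valuation of $L$.

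\subsection{Points over valuation rings}

Let $V$ be a valuation ring and let $\XXX$ be an integral flat $V$-scheme of
finite type whose generic fibre has dimension $e$. Then every irreducible
component of the special fibre has dimension $e$ \cite[Tag 00QK]{Stacks}.

\begin{lemma}\label{Le:lift}
In this situation assume that the field of fractions of $V$ is algebraically
closed. Let $x$ be a closed point of the special fibre. Let
$f_1,\ldots,f_r\in\OOO_{\XXX,x}$ vanish at $x$, and assume that their common
zero locus in the special fibre has dimension $e-r$ at $x$. Then $x$ lifts to a
point of $\XXX(V)$ on which $f_1,\ldots,f_r$ vanish.
\end{lemma}

\begin{proof}
We extend the $f_j$ to a sequence $f_1,\ldots,f_e$ which induces a system of
parameters of the special fibre at $x$. After shrinking $\XXX$ to an affine
neighbourhood of $x$ we get a quasi-finite morphism
$\XXX\to\Spec V[t_1,\ldots,t_e]$. It is dominant since the generic fibre has
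dimension $e$. By Zariski's main theorem $\XXX$ is open in $\Spec B$ for a
domain $B$ which is finite over the normal domain $V[t_1,\ldots,t_e]$. By going
down, the prime ideal of $x$ contains a prime $\mathfrak q$ of $B$ lying over
$(t_1,\ldots,t_e)$. The domain $B/\mathfrak q$ is an integral extension of $V$,
hence equal to $V$. This is the required point.
\end{proof}

The next lemma is known in the model theory of fields with several valuations;
compare \cite{Ershov}. We include a proof.

\begin{lemma}\label{Le:approx}
Let $k$ be an algebraically closed field and let $O_1,O_2$ be valuation rings of
$k$ which together generate the ring $k$. Let $T$ be an irreducible
quasi-projective $k$-scheme. For $i=1,2$ let $\Omega_i\subseteq T(k)$ be
non-empty and open for the topology defined by $O_i$, where $\Omega_i=T(k)$ if
$O_i=k$. Then $\Omega_1\cap\Omega_2$ is Zariski dense in $T$.
\end{lemma}

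\begin{proof}
We may assume that $\dim T>0$. Let $T^\circ\subseteq T$ be a non-empty Zariski
open set. There is an irreducible curve in $T$ which meets $\Omega_1$,
$\Omega_2$, and $T^\circ$. Passing to its normalisation, we are reduced to
showing that $\Omega_1\cap\Omega_2$ is infinite when $T$ is a smooth curve.

By Riemann-Roch there is a non-constant function $f$ on the smooth completion of
$T$ whose only pole is a point of $\Omega_1$. By continuity of roots, the whole
fibre $f^{-1}(a)$ lies in $\Omega_1$ when $a$ is large with respect to $O_1$,
and $f$ is an open map with respect to $O_2$. So there are non-empty sets
$N_i\subseteq k$, open for the topology of $O_i$ and cofinite if $O_i=k$, such
that
\[
f^{-1}(N_1)\subseteq\Omega_1,\qquad N_2\subseteq f(\Omega_2).
\]
If both $O_i$ are different from $k$, they are independent. Hence $N_1\cap N_2$
is infinite by weak approximation. Over each of its elements lies a point of
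$\Omega_1\cap\Omega_2$.
\end{proof}

We will also use two standard theorems. Let $\bar\ZZ$ be the ring of all
algebraic integers.

\medskip\noindent
\emph{Bertini's theorem} \cite[Th\'eor\`eme 6.10]{Jouanolou}. Let $X$ be an
irreducible scheme of finite type over an algebraically closed field, and let
$\pi:X\to\PP^N$ be a morphism whose image has dimension at least $r+1$. For all
$r$-tuples $h$ of linear forms in a non-empty Zariski open set, the zero locus
of $\pi^*h$ is irreducible (in particular non-empty) of dimension $\dim X-r$.

\medskip\noindent
\emph{Rumely's theorem} \cite{Rumely,MB}, in a special case. An open subscheme
of an affine space over $\ZZ$ which maps onto $\Spec\ZZ$ has a point with values
in $\bar\ZZ$.

\subsection{Moduli of abelian varieties}

Let $\AAA_g$ be the stack of principally polarised abelian schemes of dimension
$g$. It is a separated Deligne-Mumford stack of relative dimension
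$d_g=g(g+1)/2$ over $\ZZ$. By \cite[Chapter V, Theorem 2.3]{FC} its coarse
moduli space is open in a projective $\ZZ$-scheme $A_g^*$, and the fibres over
$\ZZ$ of the complement $\partial$ have dimension $d_g-g$.

We fix an elliptic curve $E$ over $\bar\ZZ$ with complex multiplication by a
field in which $p$ splits. It is ordinary at all primes above $p$. Multiplying
a given abelian scheme by a power of $E$ increases the codimension of
$\partial$. The next lemma shows that the number of conditions imposed by
prescribing the $p^n$-torsion stays bounded.

Let $R$ and $L$ be as in Proposition \ref{Pr:two}. Then $R$ is a normal domain
with field of fractions $L$ and with at most two maximal ideals. We fix a
homomorphism $\bar\ZZ\to R$ and a prime $\ell\ge3$ which is invertible in $R$.
Let $A_0$ be a principally polarised abelian scheme of dimension $g_0$ over $R$.
For $g>g_0$ we put
\[
A=A_0\times E_R^{\,g-g_0}.
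\]
The finite \'etale scheme $A[\ell]$ is constant, so we can choose a level $\ell$
structure on $A$. Let $\MMM$ be the fine moduli scheme over $R$ of principally
polarised abelian schemes of dimension $g$ with level $\ell$ structure, and let
$A^{\rm univ}$ be the universal object. We consider the scheme
\[
J=\uIsom(A[p^n],A^{\rm univ}[p^n])
\]
of isomorphisms of group schemes, with no condition on the polarisations. It is
affine and of finite presentation over $\MMM$. The identity of $A[p^n]$ defines
a point $s\in J(R)$. We choose a closed immersion $A_g^*\subseteq\PP^N_\ZZ$ and
denote by $\pi:J\to\PP^N_R$ the resulting morphism.

\begin{lemma}\label{Le:dim}
There is a number $c$, independent of $g$, with the following properties.
\begin{enumerate}
\item[(i)] The fibres of $\pi$ have dimension at most $c$.
\item[(ii)] The point $s_L$ lies on an irreducible closed subset of $J_L$ of
dimension at least $d_g-c$.
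\end{enumerate}
\end{lemma}

\begin{proof}
(i) The morphism $\MMM\to\PP^N_R$ is quasi-finite. Thus we have to bound the
dimension of $\uAut(A[p^n]_\kappa)$ for algebraically closed fields $\kappa$
over $R$. It is zero unless $\kappa$ has characteristic $p$. In that case
$A[p^n]_\kappa$ is canonically the product of an \'etale, a multiplicative, and
a bi-infinitesimal group. The first two have only finitely many automorphisms
over $\kappa$. The third is contained in $A_0[p^n]_\kappa$ since $E_\kappa$ is
ordinary. Its automorphism scheme acts faithfully on its coordinate ring, so it
has dimension at most $p^{4ng_0}$.

(ii) If the characteristic of $L$ is not $p$, then $J_L$ is \'etale over
$\MMM_L$, and the assertion is clear. Otherwise let $Z\subseteq\MMM_L$ be the
central leaf through $A_L$, i.e.\ the locus where the polarised $p$-divisible
group is geometrically isomorphic to that of $A_L$. By Oort
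\cite{Oort1,Oort2}, $Z$ is locally closed of pure codimension
\[
2\sum_{i=1}^g(g+1-i)\lambda_i,
\]
where $\lambda_1\le\ldots\le\lambda_{2g}$ are the Newton slopes of $A_L$. Since
$\lambda_i=0$ for $i\le g-g_0$ and $\lambda_i\le1/2$ for $i\le g$, this is at
most $d_{g_0}$. By \cite[Theorem 1.3]{Oort1} the group $A^{\rm univ}[p^n]$
becomes constant over a finite surjective cover of $Z$. Let $Z'$ be an
irreducible component of that cover which maps onto a component of $Z$ through
$A_L$. We obtain a quasi-finite morphism $Z'\to J_L$. After composing the
trivialisation with an automorphism of $A[p^n]_L$, its image contains $s_L$. The
closure of the image is the required subset.
\end{proof}

\subsection{Proof of Proposition \ref{Pr:two}}

By Proposition \ref{Pr:Raynaud} we can embed $G$ into a principally polarised
abelian scheme $A_0$ over $R$. We use the above notation with $g\ge2c+2$ and put
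\[
r=d_g-g+1.
\]
Thus $r$ general linear forms have no common zero on a given fibre of
$\partial$. We will find $r$ linear forms over $\bar\ZZ$ without any common zero
on $\partial$, and a point of $J(V_1)\cap J(V_2)\subseteq J(L)$ on which they
vanish.

\medskip\noindent
\emph{Step 1: Three varieties.}
Let $W\subseteq L$ be the ring generated by $V_1$ and $V_2$. It is a valuation
ring, its maximal ideal lies in both $V_i$, and its residue field $k$ is
algebraically closed. The images $O_i\subseteq k$ of the $V_i$ are valuation
rings which generate $k$, and $V_i$ is the inverse image of $O_i$ in $W$. Let
$k_i$ be the residue field of $O_i$, and put $k_0=k$.

Let $X\subseteq J_L$ be as in Lemma \ref{Le:dim} (ii), of dimension
$e\ge d_g-c$. Let $\XXX_0$ be its closure in $J_W$. All closures are given the
reduced structure. The special fibre of $\XXX_0$ contains $s_k$. Let $X_0$ be an
irreducible component of this fibre through $s_k$. For $i=1,2$ let $\XXX_i$ be
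the closure of $X_0$ in $J_{O_i}$. It contains $s_{O_i}$, so its special fibre
is not empty. Let $X_i$ be an irreducible component of that fibre.

For $i=0,1,2$ we now have an irreducible variety $X_i\subseteq J_{k_i}$ of
dimension $e$. By Lemma \ref{Le:dim} (i) its image under $\pi$ has dimension at
least $d_g-2c\ge r+1$. Let $X_i^\circ\subseteq X_i$ be the dense open set of
points which lie on no other component of the special fibre of $\XXX_i$.

\medskip\noindent
\emph{Step 2: The linear forms.}
Let $\mathbb H$ be the affine space over $\ZZ$ of $r$-tuples $h$ of linear forms
on $\PP^N$. By Bertini's theorem, applied to $X_i$ and to $X_i^\circ$, the
following condition holds for all $h$ in a non-empty Zariski open subset of
$\mathbb H(k_i)$:
\begin{enumerate}
\item[$(*_i)$] The zero locus $T_i$ of $\pi^*h$ in $X_i$ is irreducible of
dimension $e-r$ and meets $X_i^\circ$.
\end{enumerate}
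Choose a non-zero polynomial over $k_i$ whose non-vanishing implies $(*_i)$. We
expand its coefficients in a basis of $k_i$ over the algebraic closure of the
prime field, choose a non-zero component, and take the product of its
conjugates. This gives a primitive polynomial $\varphi_i$ with integer
coefficients such that $(*_i)$ holds for every $h\in\mathbb H(\bar\ZZ)$ with
$\varphi_i(h)\ne0$ in $k_i$. Let $\varphi=\varphi_0\varphi_1\varphi_2$, and let
$q$ be the product of $p$ and of the non-zero characteristics of the $k_i$.

The tuples without a common zero on $\partial$ form an open subscheme of
$\mathbb H$, since $\partial$ is proper over $\ZZ$. It meets every fibre of
$\mathbb H\to\Spec\ZZ$ by the choice of $r$. This remains true after removing
the closed set $q=\varphi=0$. By Rumely's theorem the remaining scheme has a
point $h$ with values in $\bar\ZZ$. Then $h$ has no common zero on $\partial$,
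and $(*_0)$, $(*_1)$, $(*_2)$ hold.

\medskip\noindent
\emph{Step 3: The point.}
For $i=1,2$ let
\[
\Omega_i=T_0(k)\cap J(O_i).
\]
This set is open in $T_0(k)$ for the topology of $O_i$. It is not empty: by
$(*_i)$ and Lemma \ref{Le:lift}, a closed point of $T_i\cap X_i^\circ$ lifts to
a point of $\XXX_i(O_i)$ on which $h$ vanishes. By $(*_0)$ and Lemma
\ref{Le:approx} there is a point $x\in\Omega_1\cap\Omega_2$ which lies in
$X_0^\circ$. By Lemma \ref{Le:lift} again, $x$ lifts to a point
$\tilde x\in\XXX_0(W)$ on which $h$ vanishes.

We claim that $\tilde x\in J(V_i)$ for $i=1,2$. Indeed, an affine open subset of
$J$ which contains the $O_i$-valued point $x$ also contains $\tilde x$. The
value at $\tilde x$ of a function on this subset is an element of $W$ whose
residue lies in $O_i$, hence an element of $V_i$.

Thus $\tilde x$ gives a principally polarised abelian variety $B$ over $L$ with
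good reduction at $V_1$ and $V_2$, and an isomorphism $A[p^n]_L\cong B[p^n]$
which extends over both rings. Since $G\subseteq A[p^n]$, we get an embedding
$G_L\to B$ which extends to an embedding over both rings.

\medskip\noindent
\emph{Step 4: The scheme $Y$.}
The tuple $h$ is defined over the ring of integers $\mathfrak o$ of a number
field. Its zero locus in $A_g^*\otimes\mathfrak o$ is projective and does not
meet $\partial$. Hence its zero locus in $\AAA_g\otimes\mathfrak o$ is a proper
Deligne-Mumford stack over $\ZZ$. By Chow's lemma \cite[\S16.6]{LMB} this stack
has a proper cover by a projective $\ZZ$-scheme $Y$. Let $\BBB$ be the universal
abelian scheme over $Y$. Since $L$ is algebraically closed, $B\cong y^*\BBB$ for
some $y\in Y(L)$. This isomorphism extends over $V_i$ because $\AAA_g$ is
separated. \qed

\section{Embeddings into abelian schemes}

\subsection{Patching}

\begin{prop}\label{Pr:patch}
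Let $G$ be a finite group scheme over an integral noetherian scheme $S$. Assume
that we are given finitely many projective abelian schemes $A_i$ over $S$, open
subsets $U_i\subseteq S$, and embeddings $\iota_i:G_{U_i}\to A_{i,U_i}$, such
that any two points of $S$ lie in a common $U_i$. Then there is a projective
birational morphism $S'\to S$ such that $G_{S'}$ embeds into an abelian scheme.
\end{prop}

\begin{proof}
For $s\in S$ let $I(s)$ be the set of all $i$ with $s\in U_i$. In the following,
$I$ runs through the finitely many sets of this form. We put
\[
U_I=\bigcap_{i\in I}U_i,\qquad A_I=\prod_{i\in I}A_i.
\]
The $U_I$ cover $S$. For each fixed $I=I(s)$ the sets $U_i$ with $i\in I$ also
cover $S$, because every point lies in some $U_i$ together with $s$. Both
properties are stable under base change.

The $\iota_i$ with $i\in I$ define a diagonal embedding $G\to A_I$ over $U_I$.
Let $m$ be the order of $G$. The finite locally free closed subgroup schemes of
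$A_I[m]$ of order $m$ are parametrised by a closed subscheme of a Grassmannian
over $S$. We replace $S$ by the closure of its generic point in the product of
these schemes over all $I$. Then there are finite group schemes
$H_I\subseteq A_I$ over $S$ whose generic fibre is the diagonal image of $G$.
By flatness, $H_I$ is equal to this image over all of $U_I$.

Let $i\in I$. The generic fibre of $H_I$ is schematically dense. Therefore over
$U_i$ the projection $H_I\to A_i$ factors through the closed subscheme
$\iota_i(G)$. The resulting homomorphisms $H_I\to G$ over the various $U_i$
agree at the generic point. Since these $U_i$ cover $S$, they glue to a
homomorphism
\[
\psi_I:H_I\to G
\]
over $S$, which is an isomorphism over $U_I$.

Let $H=\prod_IH_I$ and let $\psi:H\to G$ be the sum of the $\psi_I$. Over each
$U_I$ it has a section which is a homomorphism. Hence $K=\Ker\psi$ is locally a
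direct factor of $H$, so it is a finite group scheme, and $G=H/K$. Thus $G$
embeds into the abelian scheme $(\prod_IA_I)/K$.
\end{proof}

\subsection{Proof of Theorem \ref{Th1}}\label{Se:proof}

Let $S$ be an integral noetherian scheme and let $L$ be an algebraic closure of
its function field. We consider all integral projective $S$-schemes $S'$
together with a dominant $S$-morphism $\Spec L\to S'$. They form a cofiltered
system with surjective transition maps. Its limit
\[
\FZ=\varprojlim S'
\]
is the Riemann-Zariski space of $L$ over $S$. As a limit of spectral spaces it
is quasi-compact, and it maps onto every $S'$. For $z\in\FZ$ the ring
$V_z=\varinjlim\OOO_{S',z}$ is a valuation ring of $L$, since every element of
$L$ defines a morphism $S'\to\PP^1$ for some $S'$.

\medskip
Now let $S$ and $G$ be as in Theorem \ref{Th1}. By noetherian approximation $G$
comes from a separated scheme of finite type over $\ZZ$, and we may replace $S$
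by that scheme. By passing to irreducible components and by Chow's lemma we may
assume that $S$ is integral and quasi-projective over $\ZZ$. We can treat the
primary components of $G$ one at a time, so we assume that $p^nG=0$.

Let $z_1,z_2\in\FZ$. Their images in $S$ lie in a common affine open set, so we
can pull back $G$ to $V_{z_1}\cap V_{z_2}$. Let $(Y,\BBB,y)$ be given by
Proposition \ref{Pr:two}. Since $Y$ is projective, $y$ extends to a morphism
$S'\to Y$ for some $S'$, namely for the closure of the image of $\Spec L$ in
$S\times Y$. Let $A$ be the inverse image of $\BBB$ over $S'$. By finite
presentation, after enlarging $S'$ the embeddings over $V_{z_1}$ and $V_{z_2}$
are defined over open neighbourhoods of the images of $z_1$ and $z_2$. They
agree at the generic point, so they give an embedding $G_U\to A_U$ over the
union $U$ of these neighbourhoods.

Let $\UUU\subseteq\FZ$ be the inverse image of $U$. Then $\UUU\times\UUU$ is a
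neighbourhood of $(z_1,z_2)$. Finitely many sets of this form cover the
quasi-compact space $\FZ\times\FZ$. We choose one $S'$ over which the
corresponding $A$ and $U$ are all defined. Since $\FZ\to S'$ is surjective, the
hypotheses of Proposition \ref{Pr:patch} hold over $S'$. The theorem follows.
\qed

\begin{remark}\label{Rk:sharp}
a) Let $S=\PP^1_{\FF_p}$, let $a\ne0$ be a section of $\OOO(p-1)$, and let $G$
be the kernel of the homomorphism of vector groups $\OOO(1)\to\OOO(p)$ given by
$x\mapsto x^p-ax$. An abelian scheme $A$ over $S$ has constant $p$-rank because
its $\ell$-adic Tate module is geometrically constant. So the identity
components of the fibres of $A[p]$ form an open and closed subscheme. This is
false for $G$. Hence $G$ does not embed into an abelian scheme over $S$.

b) Let $S$ be $\Spec\ZZ_p[\zeta_p]$ with the closed point doubled, and let $G$
be glued from $\ZZ/p$ and $\mu_p$. An abelian scheme over a valuation ring is
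determined by its generic fibre, and so is a flat closed subscheme of it. Hence
$G$ does not embed into an abelian scheme over any proper cover of $S$.
\end{remark}

\subsection{Bi-infinitesimal group schemes}

\begin{prop}\label{Pr:ss}
Let $S$ be an $\FF_p$-scheme with an ample invertible sheaf and let $G$ be a
bi-infinitesimal finite group scheme over $S$. There are a supersingular abelian
variety $B$ over $\FF_p$, a finite group scheme $K\subset B_S$, and an embedding
$G\to B_S/K$.
\end{prop}

\begin{proof}
Assume first that $S=\Spec\FF_p$. Let $\mathbb D$ be the Dieudonn\'e ring of
$\bar\FF_p$. The contravariant Dieudonn\'e module of $G$ over $\bar\FF_p$ is
annihilated by $F^m$ and $V^m$ for some $m\ge1$. So it is a quotient of a power
of $\mathbb D/\mathbb D(F^m-V^m)$. This power is the Dieudonn\'e module of a
$p$-divisible group which is isoclinic of slope $1/2$, and every such group
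belongs to a supersingular abelian variety. Hence $G$ embeds into a
supersingular abelian variety over a finite field. By Weil restriction it embeds
into one over $\FF_p$.

In general let $\III$ be the augmentation ideal of the Cartier dual $G^\vee$. It
is a vector bundle on $S$, and $\III^{b+1}=0$ for some $b\ge1$. Let $T=1+\III$,
viewed as a smooth group scheme under multiplication. Then
$G=\uHom(G^\vee,\mathbb G_m)$ is a closed subgroup of $T$. Since $G$ is
infinitesimal, it lies in the Frobenius kernel $T[F^a]$ for some $a$.

For a vector bundle $\EEE$ we consider the group scheme
\[
\Lambda(\EEE)=1+\bigoplus_{j=1}^b\Sym^j\EEE
\]
of principal units in the truncated symmetric algebra. Choose an invertible
sheaf $\LLL$ such that $\LLL$ and $\III\otimes\LLL$ are generated by finitely
many global sections. Then $\III$ is a quotient of a finite sum $\EEE$ of copies
of $\LLL^{-1}$, and $\EEE$ is locally a direct summand of a trivial bundle
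$\OOO_S^N$. We obtain homomorphisms
\[
T\longleftarrow\Lambda(\EEE)\longrightarrow\Lambda(\FF_p^N)_S.
\]
On the underlying schemes, the left one is a surjective linear map of vector
bundles, and the right one is a closed immersion. Hence
$\Lambda(\EEE)[F^a]\to T[F^a]$ is faithfully flat, and its kernel $K$ is a
finite group scheme.

The finite group scheme $\Lambda(\FF_p^N)[F^a]$ over $\FF_p$ is infinitesimal
and unipotent, thus bi-infinitesimal. By the first case it embeds into a
supersingular abelian variety $B$. We get
\[
G\subseteq T[F^a]=\Lambda(\EEE)[F^a]/K\subseteq B_S/K.\qedhere
\]
\end{proof}

\section{Geometric truncated Barsotti-Tate groups}\label{Se:geom}

\subsection{Direct summands and prolongations}

\begin{prop}\label{Pr:summand}
Let $G$ be a truncated Barsotti-Tate group of level $n$ over a scheme $S$.
\begin{enumerate}
\item[(i)] If $G$ is a direct summand of $H[p^n]$ for a truncated Barsotti-Tate
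group $H$ of level $2n$, then $G$ has a prolongation of level $2n$.
\item[(ii)] If a prolongation $\tilde G$ of level $2n$ of $G$ embeds into an
abelian scheme $A$, then $G$ is a direct summand of $(A/G)[p^n]$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $H[p^n]=G\oplus G'$. Let $H_1$ be the inverse image of $G$ under the
faithfully flat homomorphism $p^n:H\to H[p^n]$, and put $\tilde G=H_1/G'$. We
have an exact sequence of finite group schemes
\[
0\to G\to\tilde G\to G\to0
\]
such that the composition $\tilde G\to G\to\tilde G$ is the multiplication by
$p^n$. Thus $\tilde G[p^n]=G=p^n\tilde G$, and therefore
\[
\tilde G[p]=G[p]=p^{n-1}G=p^{2n-1}\tilde G.
\]
This means that $\tilde G$ is flat over $\ZZ/p^{2n}$. Since $2n\ge2$, it is a
truncated Barsotti-Tate group of level $2n$.

(ii) The multiplication by $p^n$ on $A$ induces a homomorphism $u:A/G\to A$,
which maps $(A/G)[p^n]$ into $G$. The subgroup $\tilde G/G$ lies in
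$(A/G)[p^n]$, and $u$ maps it isomorphically onto $G$. So
$u:(A/G)[p^n]\to G$ has a section.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Th2} and \ref{Th4}]
By Proposition \ref{Pr:summand} (i) with $H=A[p^{2n}]$, a geometric group has a
prolongation of level $2n$. Conversely let $\tilde G$ be such a prolongation. It
embeds into an abelian scheme over a proper cover by Theorem \ref{Th1}, and over
$S$ itself if $S$ is local by \cite[Th\'eor\`eme 3.1.1]{BBM}. Now Proposition
\ref{Pr:summand} (ii) gives Theorem \ref{Th2}.

The first part of Theorem \ref{Th4} is Proposition \ref{Pr:ss}. If $G$ is
bi-infinitesimal, so is $\tilde G$. Hence we can take $A=B_S/K$, and $A/G$ is
again of this form.
\end{proof}

\subsection{Bases of dimension one}

\begin{cor}\label{Co:Dedekind}
Let $S$ be the spectrum of the ring of integers of a number field, or a smooth
connected curve over a field. Let $G$ be a truncated Barsotti-Tate group of
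level $n$ over $S$ whose geometric generic fibre is a product of copies of
$\ZZ/p^n$ and $\mu_{p^n}$. Then $G$ becomes geometric over the normalisation of
$S$ in a finite extension of its function field.
\end{cor}

\begin{proof}
We use the notation of section \ref{Se:proof}. The normalisations of $S$ in
finite extensions are cofinal among the $S'$. The truncation morphism from level
$2n$ to level $n$ is a smooth surjective morphism of algebraic stacks
\cite[Th\'eor\`eme 4.4]{Illusie}, and the rings $V_z$ are strictly henselian. So
$G$ has a prolongation of level $2n$ over each $V_z$. Over $L$ all prolongations
are isomorphic, because they are products of copies of $\ZZ/p^{2n}$ and
$\mu_{p^{2n}}$ and every automorphism of $G_L$ lifts.

By quasi-compactness there is a normal $S'$ with a finite open covering on which
prolongations exist and are isomorphic at the generic point. These isomorphisms
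are defined over a dense open set $U$. Its complement is a finite set of closed
points. For each of them we choose one of the prolongations defined near it, and
we glue along $U$. This gives a prolongation over $S'$.

By Theorem \ref{Th2}, $G$ becomes geometric over a proper cover. We replace that
cover by the normalisation of the closure of a closed point of its generic
fibre.
\end{proof}

\section{A truncated display without prolongation}\label{Se:example}

Over a perfect $\FF_p$-scheme, truncated Barsotti-Tate groups of level $n$ are
equivalent to truncated displays of level $n$, compatibly with base change and
truncation \cite[\S6]{Lau}. The latter are the same as locally free
$W_n(\OOO)$-modules $M$ of finite rank with a $\sigma$-linear map $F$ and a
$\sigma^{-1}$-linear map $V$ such that $FV=VF=p$, where $\sigma$ is the
Frobenius. For $n=1$ one also requires that $\Ker F=\Image V$ and
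$\Ker V=\Image F$, and that these are subbundles.

Thus an object of level $1$ is given by a vector bundle $M$, two subbundles $C$
and $D$, and isomorphisms
\[
\phi_0:\sigma^*(M/C)\cong D,\qquad\phi_1:\sigma^*C\cong M/D.
\]
Here $F$ is the composition $M\to M/C\to D$ defined by $\phi_0$, and $V$ is the
composition $M\to M/D\to C$ defined by $\phi_1^{-1}$.

\subsection{The construction}

Let $P$ be the perfection of $\PP^1_{\FF_p}$, with homogeneous coordinates
$t_0,t_1$. On $P$ we have line bundles $\OOO(a)$ for $a\in\ZZ[1/p]$, and
$\sigma^*\OOO(a)=\OOO(pa)$. For $b<a$ we view $\OOO(b)$ as a subbundle of
$\OOO(a)^2$ by means of $(t_0^{a-b},t_1^{a-b})$. The quotient is $\OOO(2a-b)$.

Let $(M,C,D)$ be the direct sum of the seven triples $(M_i,C_i,D_i)$ in the
following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc|cc}
i & M_i & C_i & D_i & \phi_0 & \phi_1\\ \hline
0 & \OOO(-1)^2 & \OOO(-2) & \OOO(-2) & 5 & 3\\
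1 & \OOO(1)^2 & \OOO(-2/p^2) & \OOO(-2p^2) & 4 & 2\\
2 & \OOO(-2/p) & 0 & 0 & 0 & \\
3 & \OOO(-2p) & 0 & 0 & 1 & \\
4 & \OOO(2p+2/p) & M_4 & M_4 & & 1\\
5 & \OOO & 0 & M_5 & 6 & \\
6 & \OOO & M_6 & M_6 & & 0
\end{array}
\]
An entry $j$ in row $i$ and column $\phi_0$ means that $\phi_0$ maps
$\sigma^*(M_i/C_i)$ isomorphically onto $D_j$. An entry $j$ in column $\phi_1$
means that $\phi_1$ maps $\sigma^*C_i$ isomorphically onto $M_j/D_j$. In each
case both sides are line bundles of the same degree, since
\[
M_0/C_0=M_0/D_0=\OOO,\quad M_1/C_1=\OOO(2+2/p^2),\quad M_1/D_1=\OOO(2+2p^2).
\]
Every non-zero $D_j$ and every non-zero $M_j/D_j$ occurs exactly once as a
target. So $\phi_0$ and $\phi_1$ are isomorphisms. The maps $F$ and $V$ move the
summands as follows, and they are zero on $M_4$ and $M_6$:
\begin{equation}\label{Eq:FV}
\begin{array}{lll}
F: & M_2\to M_0\to M_5\to M_6,\quad & M_3\to M_1\to M_4,\\[1mm]
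V: & M_3\to M_0\to M_6, & M_2\to M_1\to M_4.
\end{array}
\end{equation}

We obtain a truncated Barsotti-Tate group of level $1$ and height $9$ over $P$.
The scheme $P$ is the limit of copies of $\PP^1_{\FF_p}$ under Frobenius. Hence
this group descends to a group $G$ over one of these copies.

\subsection{Proof of Theorem \ref{Th3}}

Assume that $G$ has a prolongation of level $2$ over a proper cover of
$\PP^1_{\FF_p}$. Then it has one over an integral projective curve which is
finite over $\PP^1_{\FF_p}$. Let $P'\to P$ be the perfection of this curve. We
denote the inverse images of $M$ and $M_i$ on $P'$ by the same letters. A
positive power of $\OOO(-1)$ comes from a line bundle of negative degree on the
curve. Therefore
\begin{equation}\label{Eq:van}
H^0(P',M_0)=0.
\end{equation}

The prolongation gives a locally free $W_2(\OOO)$-module $\tilde M$ on $P'$ with
operators $F$ and $V$ such that $\tilde M/p\tilde M=M$. Multiplication by $p$
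identifies $M$ with $p\tilde M$, compatibly with $F$ and $V$.

Let $x$ be the global section $1$ of $M_5$. Then $Fx$ generates $M_6$, and
$F^2x=0$. Locally we lift $x$ to a section $\tilde x$ of $\tilde M$ and define a
section $y$ of $M$ by
\[
F^2\tilde x=py.
\]
Applying $V$ gives $pFx=pVy$, hence $Vy=Fx$. If we replace $\tilde x$ by
$\tilde x+pu$, then $y$ changes by $F^2u$. By \eqref{Eq:FV} the image of $F^2$
has zero component in $M_0$. So the component $y_0$ of $y$ in $M_0$ does not
depend on the lift, and it is a global section of $M_0$. Again by \eqref{Eq:FV},
the component of $Vy$ in $M_6$ is $Vy_0$. Thus $Vy_0=Fx\ne0$, which contradicts
\eqref{Eq:van}.

The last assertion of the theorem follows from Proposition \ref{Pr:summand} (i).
\qed

\begin{remark}
By \eqref{Eq:FV} the group $G$ is bi-infinitesimal. So it is a subgroup of a
supersingular abelian scheme over $\PP^1_{\FF_p}$ by Theorem \ref{Th4}, although
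it never becomes a direct summand of the $p$-torsion of an abelian scheme. The
self-dual group $G\oplus G^\vee$ is not of the form $A[p]$ over any finite cover
of $\PP^1_{\FF_p}$.
\end{remark}

\appendix
\section{Raynaud's theorem over semilocal rings}

The following is due to Raynaud. In \cite[Th\'eor\`eme 3.1.1]{BBM} it is stated
in a neighbourhood of one point. We recall the argument to show that it applies
to finitely many points at once.

\begin{prop}\label{Pr:Raynaud}
Let $R$ be a semilocal domain with infinite residue fields. Every finite group
scheme $G$ over $R$ embeds into the Jacobian of a smooth projective curve over
$R$ with geometrically connected fibres.
\end{prop}

\begin{proof}
We descend $H=G^\vee$ to a finitely generated subring $R_0$ of $R$. As in
loc.\ cit., a large multiple of the regular representation gives an action of
$H$ on a projective space $\PP$ over $R_0$ which is free on an open subscheme
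$\PP^\circ$ whose complement has codimension at least $2$ in every fibre. The
quotient $Q=\PP/H$ is projective over $R_0$. The image $Q^\circ$ of $\PP^\circ$
is open, and $\PP^\circ\to Q^\circ$ is an $H$-torsor. So $Q^\circ$ is smooth
over $R_0$. We fix a projective embedding of $Q$ and extend scalars to $R$.

Over each of the finitely many closed points of $\Spec R$, a general linear
section of $Q$ of dimension one lies in $Q^\circ$ and is transversal. By the
Chinese remainder theorem we can lift the equations of these sections
simultaneously to $R$. They define a smooth projective curve $C\subset Q^\circ$
over $R$. Its inverse image $\tilde C\subset\PP$ is an $H$-torsor over $C$. The
geometric fibres of $\tilde C$ are complete intersections of dimension one, so
all global functions on them are constant. In particular the geometric fibres of
$C$ are connected.

The torsor defines a homomorphism $G=H^\vee\to\Pic_{C/R}$. It factors through
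the Jacobian since $G$ is torsion. Let $K$ be its kernel in a geometric fibre.
The $K^\vee$-torsor induced by $\tilde C$ is trivial in this fibre, so the fibre
of $\tilde C$ has a faithfully flat morphism to the affine scheme $K^\vee$.
Hence $K=0$, and the homomorphism is an embedding.
\end{proof}

\end{document}
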